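\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\real{\mathbb{R}}
\def\var{\operatorname{var}}
\def\id{\mathrm{id}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}

\begin{document}
\title[A short proof of linear response]{A short proof of the linear response
formula for piecewise expanding unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baladi and Smania showed that the SRB measure of a family $f_t$ of piecewise
expanding unimodal maps is differentiable at $t=0$, as a Radon measure, when
$f_t$ is tangent to the topological class of $f_0$, and they computed the
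derivative. We give a short, self-contained proof under the same assumptions.
We write down a function which the transfer operator of $f_t$ fixes up to an
error $O(|t|^{3/2})$ in $L^1$, and conclude by the Lasota--Yorke inequality.
This also gives an expansion of the invariant density in $L^1$, with remainder
$O(|t|^{3/2}|\ln|t||)$.
\end{abstract}
\maketitle

\section{Introduction}

A piecewise expanding unimodal map preserves exactly one absolutely continuous
probability measure, its SRB measure. Given a smooth family $f_t$ of such maps
through $f=f_0$, with SRB measures $\rho_t\,dx$, the linear response problem is
to decide whether
$$
\RR(t)=\int\varphi\,\rho_t\,dx
$$
has a derivative at $t=0$, and to express this derivative in terms of $f$,
$\varphi$ and $v=\partial_tf_t|_{t=0}$.

For smooth hyperbolic attractors the corresponding problem was solved by Ruelle
\cite{Ru} (see \cite{ICM} for a survey). In the piecewise expanding case, Keller
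\cite{Ke} obtained the modulus of continuity $|t\ln|t||$, and examples of Baladi
\cite{Ba} and Mazzolena \cite{MM} show that it is sharp. The obstruction comes
from the jumps of $\rho=\rho_0$. Following an idea of Ruelle, Baladi \cite{Ba}
split $\rho$ into a sum $\rho_{sal}$ of jumps along the postcritical orbit and a
Lipschitz function $\rho_{reg}$, and used this to propose a value $\Psi_1$ for
$\RR'(0)$. Baladi and Smania \cite[Theorem 5.1]{BS1} then proved that
$\RR'(0)=\Psi_1$ for continuous $\varphi$, if $f_t$ agrees up to $O(t^2)$ with a
family $h_t\circ f\circ h_t^{-1}$ of topological conjugates of $f$.

We know of three proofs. The original one introduces Banach spaces of functions
with prescribed jumps, estimates essential spectral radii on them, extends the
Keller--Liverani theorem \cite{KL} to a sequence of weak norms, and
differentiates a conjugated transfer operator at $\rho$ in a strong norm. A
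separate argument reduces tangent families to conjugate ones. The other two
proofs are in \cite{BS2}. One uses the pressure, requires $\varphi\in C^{1+Lip}$,
and gives no formula. The other recovers the formula for continuous $\varphi$.
Both rest on H\"older estimates for $\partial_th_t$ and on spectral theory in
spaces of bounded $p$-variation, and both take from \cite{BS1} the smoothness of
$t\mapsto h_t$ and the reduction to conjugate families.

\smallskip
The purpose of this note is to prove the whole of \cite[Theorem 5.1]{BS1} without
any of these tools (Theorem~\ref{main}). We guess that $\rho_t$ is nearly
proportional to
$$
\sigma_t=\rho_{reg}+\rho_{sal}\circ h_t^{-1}-tu\, ,
$$
where $u$ is a fixed function of bounded variation. One integration by parts
shows that, for the right $u$, the transfer operator of $f_t$ moves $\sigma_t$ by
$O(|t|^{3/2})$ in $L^1$. Passing from an approximate fixed point to the true one
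costs only a logarithm, so the guess is correct up to $o(t)$. The same
computation covers tangent and conjugate families, and periodic, preperiodic and
infinite critical orbits. We quote nothing beyond basic facts on functions of
bounded variation. In particular, the classical estimates and the decomposition
of $\rho$ are proved below.

Most of the ingredients are known. The idea of letting the jumps follow $h_t$
while $\rho_{reg}$ stays put is that of the isometry $G_t$ of \cite{BS1}.
Differences of step functions along the postcritical orbit are also central to the
work of de Lima and Smania \cite{dLS} on transversal families. The integration by
parts is used in \cite{Ba}, and series for the derivatives of $\rho$ are studied
by Contreras and Dolgopyat \cite{CD}. Subsection~\ref{stabsec} is classical
\cite{LY,HK,Ke,KL} (see also \cite{Ga}), the logarithmic bound being Keller's. Our
contribution is the observation that, once the term $tu$ is included, it is
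enough to test $\sigma_t$ in $L^1$, together with the short computation which
does so. We do not discuss the necessity of tangency \cite[Theorem 7.1]{BS1} or
the higher derivatives obtained in \cite{BS2}.

\smallskip
Section~\ref{two} fixes the setting and expands $h_t$ to first order.
Section~\ref{three} is about transfer operators. Section~\ref{four} decomposes
$\rho$ and describes $\Psi_1$, including a normalisation left implicit in
\cite{BS1}. The theorem is stated and proved in Section~\ref{five}.

\section{The setting and the infinitesimal conjugacy}\label{two}

\subsection{The maps and their perturbations}

We follow the terminology of \cite{BS1}. Fix $a<c<b$ and put $I=[a,b]$,
$I_+=[a,c]$, $I_-=[c,b]$.

\begin{definition}
A {\it piecewise expanding $C^r$ unimodal map} is a continuous $f:I\to I$ with
$f(a)=f(b)=a$, which is $C^r$ on each of $I_\pm$, with $f'>1$ on $I_+$ and
$f'<-1$ on $I_-$. Put $c_k=f^k(c)$. The map is {\it mixing} if it is
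topologically mixing on $[c_2,c_1]$. It is {\it good} if $c$ is not periodic, or
has minimal period $p$ with $\inf|(f^p)'|>2$.
\end{definition}

\begin{definition}
A {\it $C^{2,r}$ perturbation} of $f$ is a family $f_t$ of such maps, with
$f_0=f$, so that on each of $I_\pm$ the function $(x,t)\mapsto f_t(x)$ is $C^2$,
$\|f_t\|_{C^r}=O(1)$, and $\|f_t-f\|_{C^{r-1}}=O(t)$. It is {\it tangent to the
topological class of $f$} if $\sup|f_t-\tilde f_t|=O(t^2)$ for a $C^{2,2}$
perturbation $\tilde f_t=h_t\circ f\circ h_t^{-1}$, where the $h_t$ are
homeomorphisms of $I$ fixing $c$. It {\it lies in the topological class} if
moreover $f_t=\tilde f_t$.
\end{definition}

Throughout the paper we assume:
\begin{itemize}
\item[(H)] $f_t$ is a $C^{2,3}$ perturbation of a mixing piecewise expanding
$C^3$ unimodal map $f$. Either $f$ is good and $f_t$ is tangent to its
topological class, or $f_t$ lies in the topological class of $f$.
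\end{itemize}
The parameter $t$ is always small, and constants, written $C$ or implied by
$O(\cdot)$, do not depend on it. As $a$ is the only endpoint fixed by $f$ or
$\tilde f_t$, each $h_t$ is increasing. Hence
\begin{equation}\label{tangent}
h_t(I_\pm)=I_\pm\, ,\qquad \sup|f_t\circ h_t-h_t\circ f|=O(t^2)\, .
\end{equation}

Let $v=\partial_tf_t|_{t=0}$. On each of $I_\pm$ the function $v'$ is Lipschitz,
being the limit of the uniformly Lipschitz functions $(f_t'-f')/t$. So
$e=f_t-f-tv$ is $O(t^2)$, while $e'$ has Lipschitz constant $O(t)$. Comparing
$e'(x)$ with the mean slope of $e$ on a subinterval of $I_\pm$ of length
$|t|^{1/2}$ containing $x$, we get
\begin{equation}\label{interp}
\sup|f_t'-f'-tv'|=O(|t|^{3/2})\, .
\end{equation}

\subsection{The twisted cohomological equation}

Set
$$
w(x)=1/f'(x)\quad(x\ne c)\, ,\qquad w(c)=0\, ,\qquad\lambda=\sup|w|<1\, .
$$
By the contraction principle, there is a unique bounded $\alpha:I\to\real$ with
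\begin{equation}\label{tce}
\alpha=w\cdot(\alpha\circ f-v)\, .
\end{equation}
Equivalently, $\alpha(c)=0$ and $v=\alpha\circ f-f'\alpha$ off $c$. This is the
infinitesimal conjugacy:

\begin{lemma}\label{conj}
We have $\sup|h_t-\id-t\alpha|=O(t^2)$ and $\alpha(c_1)=v(c)$.
\end{lemma}

\begin{proof}
Put $d_t=h_t-\id$. By (\ref{tangent}),
$$
\lambda^{-1}|d_t(x)|\le|f(h_t(x))-f(x)|\le|d_t(f(x))|+C|t|\, ,
$$
so that $\sup|d_t|=O(t)$. Taylor's formula now turns (\ref{tangent}) into
$d_t\circ f=f'd_t+tv+O(t^2)$ off $c$. Since $d_t(c)=0$, we have
$d_t=w\cdot(d_t\circ f-tv)+O(t^2)$ on all of $I$. Subtracting $t$ times
(\ref{tce}) gives $(1-\lambda)\sup|d_t-t\alpha|=O(t^2)$. The second claim follows
from $h_t(c_1)=f_t(c)+O(t^2)$.
\end{proof}

\section{Transfer operators and their approximate fixed points}\label{three}

\subsection{Definitions and an integration by parts}

Functions on $I$ are real valued and extended by zero to $\real$. Let $BV$ be the
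space of those $\phi\in L^1(I)$ whose distributional derivative $\phi'=d\phi$ on
$\real$ is a finite measure, with the norm $\var\phi=|\phi'|(\real)$. Thus jumps
at $a$ and $b$ are counted. The Banach space $BV$ is stable under products, and
its closed unit ball is compact in $L^1$ (Helly). We write $BV_0$ for the
functions in $BV$ of integral zero, and $\|\cdot\|_1$ for the $L^1$ norm.

The transfer operator $\LL_t\phi(x)=\sum_{f_t(y)=x}\phi(y)/|f_t'(y)|$ satisfies
$$
\int\varphi\,\LL_t\phi\,dx=\int(\varphi\circ f_t)\,\phi\,dx\, ,\qquad
\|\LL_t\phi\|_1\le\|\phi\|_1\, .
$$
We write $\LL$ for the transfer operator of $f$ (it is called $\LL_1$ in
\cite{BS1}).

For $y\in I$ let $H_y=-\mathbf 1_{[a,y)}$, so that $H_y'=\delta_y-\delta_a$. If
$\varphi$ is continuous, put
\begin{equation}\label{Phi}
\Phi(y)=\int_a^y\varphi\,dx=-\int\varphi\,H_y\,dx\, .
\end{equation}
Since $\Phi\circ f_t$ is Lipschitz, for every $\phi\in BV$ we have
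$$
\int\varphi\,\LL_t(f_t'\phi)\,dx=\int(\Phi\circ f_t)'\phi\,dx
=-\int\Phi\circ f_t\,d\phi\, .
$$
In other words, as $\phi'$ has total mass zero,
\begin{equation}\label{key}
\LL_t(f_t'\phi)=\int H_{f_t(y)}\,d\phi(y)\, ,\qquad
\bigl(\LL_t(f_t'\phi)\bigr)'=(f_t)_*\phi'\, .
\end{equation}
The same holds for the iterates of $f_t$, whence
\begin{equation}\label{varn}
\var(\LL_t^n\phi)\le\var\bigl(\phi/(f_t^n)'\bigr)\, ,\qquad n\ge1\, .
\end{equation}
In particular $\LL_t$ is bounded on $BV$. Applying (\ref{key}) to $w\phi$ gives
$$
\LL_t\phi-\LL\phi=\LL_t\bigl((1-f_t'w)\phi\bigr)
+\int(H_{f_t(y)}-H_{f(y)})\,d(w\phi)(y)\, ,
$$
and since $\|H_y-H_z\|_1=|y-z|$ we obtain
\begin{equation}\label{close}
\|\LL_t\phi-\LL\phi\|_1\le C|t|\var\phi\, .
\end{equation}

\subsection{Stability of the fixed point}\label{stabsec}

We begin with the Lasota--Yorke inequality. Its proof is the only place where the
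two alternatives in (H) are distinguished.

\begin{lemma}\label{LYlem}
There are $N\ge1$ and $\theta<1$ so that, for all small $t$ and all
$\phi\in BV$,
\begin{equation}\label{LYeq}
\var(\LL_t^N\phi)\le\var\bigl(\phi/(f_t^N)'\bigr)\le\theta\var\phi+C\|\phi\|_1\, .
\end{equation}
\end{lemma}

\begin{proof}
We first find $N$ so that $\inf|(f^N)'|>2$ and the laps (maximal open intervals
of monotonicity) of $f_t^N$ correspond bijectively to those of $f^N$, and
converge to them as $t\to0$. If $f_t$ lies in the topological class, any $N$ with
$2\lambda^N<1$ will do, because $h_t$ maps laps to laps and tends to the
identity. If $f$ is good, take the same $N$ when $c$ is not periodic, and the
minimal period otherwise. Then $c_j\ne c$ for $0<j<N$. So the finite sets
$f^{-i}(c)$, $0\le i<N$, are disjoint, and $f^i$ is a local diffeomorphism at
each point of $f^{-i}(c)$. These points, which separate the laps, therefore
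persist and stay distinct for small $t$, and by compactness no others appear.

The second derivative of $f_t^N$ is uniformly bounded on each lap. It follows
that there is $\theta<1$ with $|(f_t^N)'|\ge2/\theta$ for all small $t$. For a
lap $J$ of $f_t^N$ and $\psi=\phi/(f_t^N)'$ we get, since $|J|$ is bounded below,
$$
\var(\mathbf 1_J\psi)\le2|\psi'|(J)+\frac2{|J|}\int_J|\psi|\,dx
\le\theta|\phi'|(J)+C\int_J|\phi|\,dx\, .
$$
Sum over $J$ and recall (\ref{varn}).
\end{proof}

Iterating (\ref{LYeq}) gives, with $C$ independent of $j$,
\begin{equation}\label{LYj}
\var(\LL_t^{jN}\phi)\le\theta^j\var\phi+C\|\phi\|_1\, .
\end{equation}

\begin{lemma}\label{mix}
As $n\to\infty$, $\|\LL^n\phi\|_1\to0$ uniformly on the unit ball of $BV_0$.
\end{lemma}

\begin{proof}
The ball is compact in $L^1$ and $\|\LL^n\|_1\le1$, so it is enough to consider a
single $\phi$. Let $\ell$ be the limit of the nonincreasing sequence
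$\|\LL^n\phi\|_1$. By (\ref{LYj}), the functions $\LL^{jN}\phi$ accumulate in
$L^1$ at some $\psi\in BV_0$, and $\|\LL^n\psi\|_1=\ell$ for all $n\ge0$. If
$\ell>0$, then $\psi$ is positive on an interval $U_+$ and negative on an
interval $U_-$. By expansion, each of $U_\pm$ has an iterate with $c$ in its
interior, and the next iterate contains a subinterval of $[c_2,c_1]$. By mixing,
for large $n$ both intervals $f^n(U_\pm)$ contain the middle third of
$[c_2,c_1]$. The images under $\LL^n$ of $\max(\psi,0)$ and $\max(-\psi,0)$ are
both positive there. Thus $\|\LL^n\psi\|_1<\|\psi\|_1$, a contradiction.
\end{proof}

\begin{proposition}\label{stab}
There is $m\ge1$ so that, for all small $t$,
\begin{equation}\label{half}
\var(\LL_t^m\phi)\le\tfrac12\var\phi\, ,\qquad\forall\phi\in BV_0\, .
\end{equation}
The map $f_t$ has a unique invariant probability density $\rho_t$, and
$\var\rho_t\le C$. If $\var\sigma_t=O(1)$ and
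$\|\LL_t\sigma_t-\sigma_t\|_1=O(|t|^{3/2})$, then
$$
\Bigl\|\sigma_t-\rho_t\int\sigma_t\,dx\Bigr\|_1=O(|t|^{3/2}|\ln|t||)\, .
$$
\end{proposition}

\begin{proof}
Let $n=jN$, and let $\phi$ be in the unit ball of $BV_0$. A telescoping sum and
(\ref{close}) give $\|\LL_t^n\phi-\LL^n\phi\|_1\le C_n|t|$. Using (\ref{LYj})
twice, we find
$$
\var(\LL_t^{2n}\phi)\le C\bigl(\theta^j+\|\LL^n\phi\|_1+C_n|t|\bigr)\, .
$$
By Lemma~\ref{mix}, choosing first $j$ large and then $t$ small yields
(\ref{half}) with $m=2n$.

So $\LL_t^m$ contracts $\{\phi\in BV\mid\int\phi\,dx=1\}$. Its unique fixed point
$\rho_t$ in this set is nonnegative and fixed by $\LL_t$, and (\ref{LYeq}) bounds
$\var\rho_t$. Uniqueness in $L^1$ follows from the density of $BV$.

Finally, $\psi=\sigma_t-\rho_t\int\sigma_t\,dx$ is bounded in $BV_0$, and
$\psi-\LL_t\psi=\sigma_t-\LL_t\sigma_t$. Hence, for every $i\ge1$,
$$
\|\psi\|_1\le\|\psi-\LL_t^{im}\psi\|_1+\|\LL_t^{im}\psi\|_1
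\le im\,\|\sigma_t-\LL_t\sigma_t\|_1+C2^{-i}\, .
$$
Take the least $i$ with $2^{-i}\le t^2$.
\end{proof}

\section{The jumps of the density and the candidate $\Psi_1$}\label{four}

Write $\rho=\rho_0$ and $g=w\rho\in BV$, and define
$$
s_1=g(c+)-g(c-)\, ,\qquad s_{k+1}=w(c_k)\,s_k\quad(k\ge1)\, .
$$
Then $|s_k|\le C\lambda^k$. If $c$ has period $p$, then $s_k=0$ for $k>p$. The
points $c_k$ in the sums below need not be distinct. The next lemma recovers
\cite[Proposition 3.3]{Ba}.

\begin{lemma}\label{dec}
There is $q\in BV$ so that
$$
g'=\sum_{k\ge0}s_{k+1}\delta_{c_k}+q\,dx\, ,\qquad
\rho'=\sum_{k\ge1}s_k\delta_{c_k}+\LL q\,dx\, .
$$
\end{lemma}

\begin{proof}
Since $\rho=\LL(f'g)$, we have $\rho'=f_*g'$ by (\ref{key}), and the second
formula follows from the first. Let $q_0=-\rho f''/(f')^2$, which is in $BV$
because $f$ is piecewise $C^3$. The Leibniz rule off $c$, together with $w(c)=0$,
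gives
$$
g'=w\rho'+s_1\delta_c+q_0\,dx=\MM g'+s_1\delta_c+q_0\,dx\, ,
\qquad\MM\nu:=w\cdot f_*\nu\, .
$$
The operator $\MM$ has norm at most $\lambda$ on finite measures, so
$g'=\sum_{n\ge0}\MM^n(s_1\delta_c+q_0\,dx)$. This is the first formula, with
$q=\sum_{n\ge0}q_n$, where $q_{n+1}=wr_n$ and $r_n=\LL q_n$.

It remains to see that $q\in BV$. Each $r_n$ is in $BV$, with
$\|r_n\|_1\le C\lambda^n$ and $r_{n+N}=\LL^N(r_n/(f^N)')$. Two applications of
(\ref{LYeq}) give $\var r_{n+N}\le\theta^2\var r_n+C\lambda^n$. Thus
$\sum_n\var r_n$ is finite, and so is $\sum_n\var q_n$.
\end{proof}

On $I$ we therefore have $\rho=\rho_{sal}+\rho_{reg}$, where
$\rho_{sal}=\sum_{k\ge1}s_kH_{c_k}$ and $\rho_{reg}$ is Lipschitz. As in
\cite{BS1}, we write $\rho_{sal}'=\sum_{k\ge1}s_k\delta_{c_k}$ and
$\rho_{reg}'=\LL q$ for the two parts of $\rho'$. Put
\begin{equation}\label{D}
D=\LL(v'g+vq)\in BV\, .
\end{equation}
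If $v=X\circ f$ with $X\in C^2(f(I))$, then $v'g=(X'\circ f)\rho$, so that
\begin{equation}\label{DX}
D=X'\rho+X\rho_{reg}'=X'\rho_{sal}+(X\rho_{reg})'\, .
\end{equation}

By (\ref{tce}) we have $s_{k+1}v(c_k)=s_{k+1}\alpha(c_{k+1})-s_k\alpha(c_k)$ for
$k\ge1$. Since $v(c)=\alpha(c_1)$, summation gives
\begin{equation}\label{tele}
\sum_{k=0}^{j-1}s_{k+1}v(c_k)=s_j\alpha(c_j)\, ,\qquad j\ge1\, .
\end{equation}
Integrating by parts and letting $j\to\infty$, we find
$\int D\,dx=-\sum_{k\ge0}s_{k+1}v(c_k)=0$. By (\ref{half}), the series
$$
u=\sum_{n\ge0}\LL^nD
$$
converges in $BV_0$, and $u-\LL u=D$.

The other solutions of this equation differ from $u$ by multiples of $\rho$. The
choice plays no role in \cite{BS1}, where the proof is carried out for
observables with $\int\varphi\rho\,dx=0$. To cover all observables, we set
\begin{equation}\label{norm}
(\id-\LL)^{-1}D:=u-\kappa\rho\, ,\qquad\kappa=\sum_{k\ge1}s_k\alpha(c_k)\, .
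\end{equation}
This is the only choice for which the measure (\ref{formula}) below has mass
zero, as a derivative of probability measures must. For $v=X\circ f$, the
candidate of \cite{Ba,BS1} is
\begin{equation}\label{psi}
\Psi_1(\varphi)=-\sum_{j\ge1}\varphi(c_j)\sum_{k=1}^js_kX(c_k)
-\int\varphi\,(\id-\LL)^{-1}\bigl(X'\rho_{sal}+(X\rho_{reg})'\bigr)\,dx\, .
\end{equation}
By (\ref{tele}), its first term equals $-\int\varphi\,\alpha\,\rho_{sal}'$.

\section{The main theorem and its proof}\label{five}

\begin{theorem}\label{main}
Assume {\rm(H)}. Then
\begin{equation}\label{expansion}
\bigl\|\rho_t-\rho_{reg}-\rho_{sal}\circ h_t^{-1}+t(\id-\LL)^{-1}D\bigr\|_1
=O(|t|^{3/2}|\ln|t||)\, .
\end{equation}
The map $t\mapsto\rho_t\,dx$ is differentiable at $0$ as a Radon measure, that
is, against every $\varphi\in C^0(I)$, and
\begin{equation}\label{formula}
\partial_t(\rho_t\,dx)|_{t=0}=-\alpha\rho_{sal}'-(\id-\LL)^{-1}D\,dx\, .
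\end{equation}
If $v=X\circ f$ with $X\in C^2(f(I))$, then $D=X'\rho_{sal}+(X\rho_{reg})'$ and
$\RR'(0)=\Psi_1(\varphi)$ for every $\varphi\in C^0(I)$.
\end{theorem}

\begin{proof}
In this proof, error terms in identities between functions are measured in $L^1$.
Put
$$
B_k=H_{h_t(c_k)}-H_{c_k}\, ,\qquad
S_t=\sum_{k\ge1}s_kB_k=\rho_{sal}\circ h_t^{-1}-\rho_{sal}\, .
$$
Up to sign, $B_k$ is the indicator function of the interval joining $c_k$ to
$h_t(c_k)$. By (\ref{tangent}) and Lemma~\ref{conj}, this interval lies in one of
$I_\pm$, has length $O(t)$ uniformly in $k$, and is empty if $c_k=c$. In
particular, $\var S_t=O(1)$ and $\|S_t\|_1=O(t)$.

\smallskip
{\bf Step 1: Moving the jumps.}
We claim that
\begin{equation}\label{step1}
\LL_t(\rho+S_t)=\rho+S_t-tD+O(|t|^{3/2})\, .
\end{equation}
Move the jumps of $g$ as well, by setting $g_t=g+\sum_{k\ge0}s_{k+1}B_k$. On the
interval carrying $B_k$, $k\ge1$, we have $f_t'\,w(c_k)=1+O(t)$ uniformly, so
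$\|f_t's_{k+1}B_k-s_kB_k\|_1\le C|s_k|t^2$. Summing over $k$, and applying
(\ref{interp}) to $f_t'g$, we get
\begin{equation}\label{before}
f_t'g_t=\rho+S_t+tv'g+O(|t|^{3/2})\, .
\end{equation}

The image of the left-hand side is known exactly. Indeed,
$g_t'=\sum_{k\ge0}s_{k+1}\delta_{h_t(c_k)}+q\,dx$ by Lemma~\ref{dec}, so
(\ref{key}), applied to $\LL_t(f_t'g_t)$ and to $\rho=\LL(f'g)$, gives
$$
\LL_t(f_t'g_t)-\rho=\sum_{k\ge0}s_{k+1}\bigl(H_{f_t(h_t(c_k))}-H_{c_{k+1}}\bigr)
+\int\bigl(H_{f_t(y)}-H_{f(y)}\bigr)q(y)\,dy\, .
$$
The sum is $S_t+O(t^2)$, because $f_t(h_t(c_k))=h_t(c_{k+1})+O(t^2)$ uniformly in
$k$. Integrate the last term against a continuous $\varphi$ with
$|\varphi|\le1$. With $\Phi$ as in (\ref{Phi}), the result is
\begin{align*}
-\int(\Phi\circ f_t-\Phi\circ f)\,q\,dy
&=-\int_0^t\!\int\varphi\,\LL_\tau(q\,\partial_\tau f_\tau)\,dx\,d\tau\\
&=-t\int\varphi\,\LL(vq)\,dx+O(t^2)\, ,
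\end{align*}
uniformly in $\varphi$. Here we used $\sup|\partial_\tau f_\tau-v|=O(\tau)$, and
(\ref{close}) for $vq\in BV$. Hence
\begin{equation}\label{after}
\LL_t(f_t'g_t)=\rho+S_t-t\LL(vq)+O(t^2)\, .
\end{equation}
Now apply $\LL_t$ to (\ref{before}) and compare with (\ref{after}). Since
$\LL_t(v'g)=\LL(v'g)+O(t)$ by (\ref{close}), this proves (\ref{step1}).

\smallskip
{\bf Step 2: The approximate fixed point.}
The functions $\sigma_t=\rho+S_t-tu$ are bounded in $BV$. By (\ref{close}) we have
$\LL_tu=u-D+O(t)$, so (\ref{step1}) becomes
$$
\LL_t\sigma_t=\sigma_t+O(|t|^{3/2})\, .
$$
Moreover, by Lemma~\ref{conj},
$$
\int\sigma_t\,dx=1-\sum_{k\ge1}s_k\bigl(h_t(c_k)-c_k\bigr)=1-t\kappa+O(t^2)\, .
$$
Proposition~\ref{stab} and $\sigma_t=\rho+O(t)$ now give
$\rho_t=\sigma_t+t\kappa\rho+O(|t|^{3/2}|\ln|t||)$, which is (\ref{expansion}).

\smallskip
{\bf Step 3: Differentiating.}
For $\varphi\in C^0(I)$, Lemma~\ref{conj} and dominated convergence yield, as
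$t\to0$,
$$
\frac1t\int\varphi\,S_t\,dx
=-\sum_{k\ge1}\frac{s_k}t\int_{c_k}^{h_t(c_k)}\varphi\,dx
\longrightarrow-\sum_{k\ge1}s_k\alpha(c_k)\varphi(c_k)
=-\int\varphi\,\alpha\,\rho_{sal}'\, .
$$
Together with (\ref{expansion}), this gives (\ref{formula}). The last assertion
follows from (\ref{DX}), (\ref{tele}) and (\ref{psi}).
\end{proof}

\begin{remark}
Differentiability must be understood in the weak-$*$ sense used above. The
difference quotients of $\rho_t\,dx$ have no atoms, so they cannot converge to
(\ref{formula}) in total variation unless $\alpha\rho_{sal}'=0$.
\end{remark}

\begin{remark}
The constant $\kappa$ in (\ref{norm}) need not vanish. Take
$f(x)=\beta-1-\beta|x|$ on $[-1,1]$, with $\sqrt2<\beta<2$. Let
$f_t=h_t\circ f\circ h_t^{-1}$ with $h_t=\id+t\alpha$, where $\alpha$ is smooth
and odd, $\alpha(1)=0$, and $\alpha(x)=x$ on the support $[c_2,c_1]$ of $\rho$.
Then $v$ is even, hence of the form $X\circ f$, and it equals $\beta-1$ on
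$[c_2,c_1]$. As $q=0$, we get $D=u=0$, while $\kappa=\int x\,d\rho=-1$. Formula
(\ref{formula}) gives $-x\rho'-\rho=-(x\rho)'$, which is indeed the derivative of
$(h_t)_*(\rho\,dx)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} V. Baladi, {\it On the susceptibility function of piecewise
expanding interval maps,} Comm. Math. Phys. {\bf 275} (2007) 839--859.

\bibitem{ICM} V. Baladi, {\it Linear response, or else,} Proceedings of the
International Congress of Mathematicians (Seoul, 2014); arXiv:1408.2937.

\bibitem{BS1} V. Baladi and D. Smania, {\it Linear response formula for piecewise
expanding unimodal maps,} Nonlinearity {\bf 21} (2008) 677--711;
arXiv:0705.3383. Corrigendum: arXiv:1205.5468.

\bibitem{BS2} V. Baladi and D. Smania, {\it Alternative proofs of linear response
for piecewise expanding unimodal maps,} Ergodic Theory Dynam. Systems {\bf 30}
(2010) 1--20; arXiv:0803.3344.

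\bibitem{CD} F. Contreras and D. Dolgopyat, {\it Regularity of absolutely
continuous invariant measures for piecewise expanding unimodal maps,}
arXiv:1504.04214.

\bibitem{Ga} S. Galatolo, {\it Statistical properties of dynamics. Introduction
to the functional analytic approach,} arXiv:1510.02615.

\bibitem{HK} F. Hofbauer and G. Keller, {\it Ergodic properties of invariant
measures for piecewise monotonic transformations,} Math. Z. {\bf 180} (1982)
119--140.

\bibitem{Ke} G. Keller, {\it Stochastic stability in some chaotic dynamical
systems,} Monatsh. Math. {\bf 94} (1982) 313--333.

\bibitem{KL} G. Keller and C. Liverani, {\it Stability of the spectrum for
transfer operators,} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) {\bf 28} (1999)
141--152.

\bibitem{LY} A. Lasota and J. A. Yorke, {\it On the existence of invariant
measures for piecewise monotonic transformations,} Trans. Amer. Math. Soc.
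{\bf 186} (1973) 481--488.

\bibitem{dLS} A. de Lima and D. Smania, {\it Central limit theorem for the
modulus of continuity of averages of observables on transversal families of
piecewise expanding unimodal maps,} J. Inst. Math. Jussieu {\bf 17} (2018)
673--733; arXiv:1503.01423.

\bibitem{MM} M. Mazzolena, {\it Dinamiche espansive unidimensionali: dipendenza
della misura invariante da un parametro,} Master's thesis, Roma Tor Vergata
(2007).

\bibitem{Ru} D. Ruelle, {\it Differentiation of SRB states,} Comm. Math. Phys.
{\bf 187} (1997) 227--241.

\end{thebibliography}
\end{document}
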